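\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\Nrm}[1]{\Big\|#1\Big\|}
\newcommand{\fami}{(\mathcal F_i,\theta_i)_{i=1}^r}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sig}{sig}

\begin{document}

\title{A short proof of the classification of Tsirelson type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lopez-Abad and Manoussakis classified, up to saturation, the mixed Tsirelson spaces defined by finitely many compact hereditary families. We give a short proof of their theorem. Block sequences of two such spaces are compared directly by means of Cantor--Bendixson ranks, without Ramsey theory, reduction to spreading families, tree analysis or special convex combinations. The equivalence constants depend only on the weights.
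\end{abstract}

\maketitle

\section*{Introduction}

The first Banach space containing neither $c_0$ nor any $\ell_p$ was found by B. S. Tsirelson \cite{T}, and T. Figiel and W. B. Johnson \cite{FJ} described the norm of its dual by an implicit equation. The general form of this equation is due to S. A. Argyros and I. Deliyanni \cite{AD0,AD}. Given compact hereditary families $\F_1,\dots,\F_r$ of finite subsets of $\N$ and weights $0<\theta_i<1$, the \emph{mixed Tsirelson space} $T[\fami]$ is the completion of $c_{00}$ under the norm satisfying
\begin{equation}\label{implicit}
\nrm{x}=\max\Big\{\nrm{x}_\infty,\ \max_{1\le i\le r}\ \sup\ \theta_i\sum_{j=1}^d\nrm{E_jx}\Big\}.
\end{equation}
Here $Ex$ is the restriction of $x$ to $E$, and the supremum runs over the \emph{$\F_i$-admissible} sequences of sets, those with $m_1\le E_1<m_2\le\dots<m_d\le E_d$ for some $\{m_1,\dots,m_d\}\in\F_i$. For a single pair we write $T(\F,\theta)$.

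When all the Cantor--Bendixson indices $\iota(\F_i)$ are finite, the space is saturated with $c_0$ or with some $\ell_p$. This follows from the work of S. Bellenot \cite{B}, J. Bernu\'es and I. Deliyanni \cite{BD}, and J. Bernu\'es and J. Pascual \cite{BePa}. The remaining case was settled by J. Lopez-Abad and A. Manoussakis \cite{LM}. If $\iota(\F)$ is infinite, there are a unique ordinal $\gamma(\F)$ of the form $\omega^{\omega^\xi}$ and a unique integer $n(\F)\ge1$ with
\[
\gamma(\F)^{n(\F)}\le\iota(\F)<\gamma(\F)^{n(\F)+1}.
\]
If $\iota(\F)$ is finite, put $\gamma(\F)=\iota(\F)$ and $n(\F)=1$. Subspaces are always closed and infinite dimensional.

\begin{theorem*}[\cite{LM}]
Let $X=T[\fami]$, where some $\iota(\F_i)$ is infinite. There is $i_0\le r$ with the following property. If $\G$ is any compact hereditary family and $Y=T(\G,\theta_{i_0}^{n(\G)/n(\F_{i_0})})$, then these conditions are equivalent:

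\noindent (1) $\gamma(\G)=\gamma(\F_{i_0})$.

\noindent (2) Each subspace of $X$ has a further subspace which embeds into $Y$.

\noindent (3) For each normalized block sequence $(x_n)$ in $X$ there is an infinite set $M$ such that $(x_n)_{n\in M}$ is equivalent to $(e_{\min\supp x_n})_{n\in M}$ in $Y$.
\end{theorem*}

The proof in \cite{LM}, the only earlier one we know, replaces the given families by spreading ones, using the Ramsey theory of uniform families. It then compares sums and convolutions of spreading families through the dichotomy of I. Gasparis \cite{G}, until only one family is left. Block sequences are reduced to subsequences of the basis by tree analysis, and different spaces are told apart by Pt\'ak's lemma.

Our aim is to prove the Theorem without these tools. We label the terms of a block sequence by non-increasing tuples of ordinals. On a sparse subsequence, chosen by a single recursion, admissible sequences in $X$ give labellings and labellings give admissible sequences in $Y$. Taking maxima over labellings defines two monotone operators, and a few lines of computation with them compare $X$ with $Y$. For incomparability we observe that if two different weights gave equivalent norms on a subsequence of the basis, its span would embed into $C(K)$ for a countable compact $K$. The only results quoted in the proof are two classical theorems, stated in Section \ref{basic}.

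Several ideas are borrowed. The invariants come from \cite{LM}, as do the absorption of small ordinal factors and the exchange of a pair for its powers. Treating separately the blocks that are cut by an admissible sequence is a standard device \cite{CJT,B,LM}; in particular D. H. Leung and W.-K. Tang \cite[Corollary 8]{LT} proved that, for spreading families, normalized block sequences are equivalent to subsequences of the basis. The choice of the sparse subsequence has a predecessor for finite indices in \cite{BD,BePa}. Allowing finitely many ordinals at each integer is familiar from the Schreier families \cite{AA} and from proof theory \cite{BCW}. Finally, the minima of iterates in Proposition \ref{reduction} are a variant of the averages of iterated norms in \cite{OTW}.

Section \ref{basic} fixes the notation. Section \ref{labels} introduces the two operators, and Section \ref{ranks} relates them to admissibility. In Section \ref{blocks} we compare block sequences, prove incomparability, and deduce the Theorem and the comparison criterion of \cite{LM}.

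\section{Basic notions}\label{basic}

Scalars are real and the families defining a space are non-empty. A family of finite sets is \emph{hereditary} if it is closed under subsets, and \emph{compact} if it is closed in $\{0,1\}^\N$. For a norm on $c_{00}$ and a set $t=\{m_1<\dots<m_d\}$, define the seminorm
\[
\nrm{x}^t=\sum_{j=1}^d\nrm{[m_j,m_{j+1})x},\qquad m_{d+1}=\infty .
\]
The basis $(e_n)$ of $T[\fami]$ is $1$-unconditional, so \eqref{implicit} reads
\begin{equation}\label{norm}
\nrm{x}=\max\big(\{\nrm{x}_\infty\}\cup\{\theta_i\nrm{x}^t: 1\le i\le r,\ t\in\F_i\}\big)\qquad(x\in c_{00}).
\end{equation}
The set on the right is finite. Note that $\nrm{x}^t\le\nrm{x}$ if $x$ is supported in an interval disjoint from $t$.

Let $\partial^{(\xi)}\F$ be the Cantor--Bendixson derivatives of a compact family $\F$. As in \cite{LM}, the \emph{index} $\iota(\F)$ is the least $\xi$ with $\partial^{(\xi)}\F\subseteq\{\emptyset\}$. The \emph{rank} $\rho_\F(s)$ of $s\in\F$ is the largest $\xi$ with $s\in\partial^{(\xi)}\F$.

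\begin{lemma}\label{rank}
Let $\F$ be compact and hereditary, and let $s\in\F$.

\noindent (a) If $s\subseteq t\in\F$, then $\rho_\F(t)\le\rho_\F(s)\le\iota(\F)$.

\noindent (b) $\rho_\F(s)>\xi$ iff $s\cup\{m\}\in\partial^{(\xi)}\F$ for infinitely many $m$.

\noindent (c) If $\lambda\le\iota(\F)$ is a limit ordinal, then $\rho_\F(\emptyset)\ge\lambda$.
\end{lemma}

\begin{proof}
If $t_k\to s$ and $t_k\ne s$, then eventually $s\subsetneq t_k$, and $\min(t_k\setminus s)\to\infty$. So the derivative of a compact hereditary family $\mathcal H$ consists of the sets $s$ with $s\cup\{m\}\in\mathcal H$ for infinitely many $m$. By induction every $\partial^{(\xi)}\F$ is hereditary, and (a) and (b) follow. For (c), each $\partial^{(\xi)}\F$ with $\xi<\lambda$ is non-empty, hence contains $\emptyset$.
\end{proof}

An ordinal is identified with the set of smaller ordinals. By a \emph{product} we mean a Cartesian product $\alpha_1\times\dots\times\alpha_k$ of non-zero ordinals, ordered lexicographically. Its order type is $\alpha_k\cdots\alpha_1$. Cartesian powers are written $W^{\times k}$. Recall that
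\begin{equation}\label{absorb}
\delta\gamma=\gamma\qquad\text{whenever }0<\delta<\gamma=\omega^{\omega^\xi}.
\end{equation}
In particular the ordinals below such a $\gamma$ are closed under multiplication.

\begin{definition}
The \emph{signature} of a pair $(\F,\theta)$ is $(\gamma(\F),\theta^{1/n(\F)})$ if $\iota(\F)$ is infinite, and $(0,0)$ otherwise. Signatures are ordered lexicographically. A mixed Tsirelson space $X$ always comes with its finite list of pairs, and $\sig X$ is the largest of their signatures.
\end{definition}

We use the following theorems of C. Bessaga and A. Pe\l czy\'nski \cite{BP} and of A. Pe\l czy\'nski and Z. Semadeni \cite{PS}.

\smallskip
\noindent (BP) In a space with an unconditional basis, a seminormalized sequence that tends to zero coordinatewise has a subsequence equivalent to a normalized block sequence. In particular, every subspace contains a sequence equivalent to a normalized block sequence.

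\smallskip
\noindent (PS) If $K$ is a countable compact metric space, every subspace of $C(K)$ contains a copy of $c_0$.

\section{Partitions labelled by ordinals}\label{labels}

In this section we define the operators and show how one inequality for them yields all the inequalities we need. Fix finite sets of ordinals $D_1,D_2,\dots$, each containing $0$. The letters $I,J$ denote non-empty finite intervals of $\N$, and $u,v,w$ denote non-negative functions on the set of these intervals, ordered pointwise.

\begin{definition}
Let $W$ be a product. A \emph{$W$-labelling} of $I$ is a non-increasing map $h:I\to W$ such that, for each $n\in I$, all coordinates of $h(n)$ lie in $D_n$. Its non-empty level sets are successive intervals, called its \emph{pieces}. Put
\[
(P_Wu)(I)=\max\Big\{\sum_{J\text{ a piece of }h}u(J):\ h\text{ is a $W$-labelling of }I\Big\}.
\]
\end{definition}

The operator $P_W$ is monotone and positively homogeneous, and the zero labelling shows that $u\le P_Wu$. A map $(g,h):I\to V\times W$ is non-increasing exactly when $g$ is non-increasing and $h$ is non-increasing on each level set of $g$. Therefore
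\begin{equation}\label{compose}
P_{V\times W}=P_VP_W .
\end{equation}

\begin{proposition}\label{reduction}
Let $A=P_\delta$ and $B=P_\gamma$ for non-zero ordinals $\delta,\gamma$. Let $0<\theta,\tau<1$, and let $l,N\ge1$ be integers with $\theta^l\le\tau$. If $(\tau BA^l)^Nv\le v$, then there is $w$ such that
\[
\theta^l\tau^{N-1}v\le w\le v,\qquad \theta Aw\le w,\qquad \tau^kAB^kw\le w\quad(k\ge1).
\]
\end{proposition}

\begin{proof}
Put
\[
R=\tau BA^l,\qquad u=\min_{0\le j<N}R^jv,\qquad w=\min_{1\le j\le l}\theta^jA^ju .
\]
Then $\tau^{N-1}v\le u\le v$. Since $R^Nv\le v$, we have $Ru\le\min_{1\le j\le N}R^jv\le u$. Hence
\begin{equation}\label{chain}
\theta^lu\le\theta^lAu\le w\le\theta^lA^lu\le Ru\le u,
\end{equation}
which gives the bounds on $w$. It also shows that $w\le\theta^jA^ju$ for all $0\le j<l$, and applying $\theta A$ to these inequalities we get $\theta Aw\le w$. Finally, \eqref{chain} gives $\tau Bw\le\theta^lRu\le\theta^lu\le w$. Thus $(\tau B)^kw\le\theta^lu$ for every $k\ge1$, and so $\tau^kAB^kw\le\theta^lAu\le w$.
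\end{proof}

\section{Ranks and admissible sequences}\label{ranks}

We now pass from labellings to admissible sequences and back. Besides the sets $D_n$, fix integers $0=q_0<p_1\le q_1<p_2\le q_2<\cdots$. In both lemmas $(z_n)$ is any sequence of vectors with $\supp z_n\subseteq[p_n,q_n]$, and $z_I=\sum_{n\in I}z_n$. The hypotheses only ask that $D_n$ be large given $q_{n-1}$, and that $p_n$ be large given $q_{n-1}$ and $D_n$.

\begin{lemma}\label{lower}
Let $(\G,\eta)$ be one of the pairs defining a space $Y$. Let $\psi$ be a strictly increasing map from a product $W$ into the ordinals below $\rho_\G(\emptyset)$. Assume that for every $n$:
\begin{enumerate}
\item[(L$_n$)] If $s\in\G$, $s\subseteq[1,q_{n-1}]$, $c\in W$ has all coordinates in $D_n$, and $\psi(c)<\rho_\G(s)$, then $s\cup\{m\}\in\partial^{(\psi(c))}\G$ for some $m\in(q_{n-1},p_n]$.
\end{enumerate}
Then $v(I)=\nrm{z_I}_Y$ satisfies $\eta P_Wv\le v$.
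\end{lemma}

\begin{proof}
Let $h$ be a $W$-labelling of $I$ with pieces $J_1<\dots<J_d$. Put $n_j=\min J_j$ and $\xi_j=\psi(h(n_j))$, so that $\rho_\G(\emptyset)>\xi_1>\dots>\xi_d$. Using (L$_{n_j}$) for $j=1,\dots,d$ in turn, choose $m_j\in(q_{n_j-1},p_{n_j}]$ with $\{m_1,\dots,m_j\}\in\partial^{(\xi_j)}\G$. Then $t=\{m_1,\dots,m_d\}\in\G$ and $\supp z_{J_j}\subseteq[m_j,m_{j+1})$. Hence $\eta\sum_jv(J_j)=\eta\nrm{z_I}_Y^t\le v(I)$.
\end{proof}

\begin{lemma}\label{upper}
Let $X=T[\fami]$ and $\rho_i=\rho_{\F_i}$. For each $i$ let $\varphi_i$ be a strictly increasing map from $(\iota(\F_i)+1)\times2$ into a product $W_i$. Assume that for all $n$, all $i$, and all $s\in\F_i$ with $s\subseteq[1,q_{n-1}]$:
\begin{enumerate}
\item[(D$_n$)] The coordinates of $\varphi_i(\rho_i(s),0)$ and $\varphi_i(\rho_i(s),1)$ lie in $D_n$.
\item[(U$_n$)] If $m\ge p_n$ and $s\cup\{m\}\in\F_i$, then $\rho_i(s\cup\{m\})<\rho_i(s)$.
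\end{enumerate}
Suppose that $\theta_iP_{W_i}w\le w$ and $\max_{n\in I}\nrm{z_n}_X\le\theta_iw(I)$ for all $i$ and $I$. Then $\nrm{z_I}_X\le w(I)$ for all $I$.
\end{lemma}

\begin{proof}
We use induction on the length of $I$. If $\nrm{z_I}=\nrm{z_I}_\infty$, the conclusion is immediate. Otherwise $\nrm{z_I}=\theta_i\nrm{z_I}^t$ for some $i$ and $t\in\F_i$. By Lemma \ref{rank}(a), the function
\[
g(n)=\rho_i(t\cap[1,q_{n-1}])\qquad(n\in I)
\]
is non-increasing. Let $\varepsilon(n)=0$ if $n$ is the last point of a level set of $g$, and $\varepsilon(n)=1$ otherwise. By (D$_n$), $h(n)=\varphi_i(g(n),\varepsilon(n))$ is a $W_i$-labelling of $I$. We claim that $\nrm{z_J}^t\le w(J)$ for each piece $J$ of $h$.

\noindent\textsc{Case 1.} $\varepsilon=0$ on $J$. Then $J$ is a singleton $\{n\}$, and $\theta_i\nrm{z_n}^t\le\nrm{z_n}\le\theta_iw(J)$.

\noindent\textsc{Case 2.} $\varepsilon=1$ on $J=[n,n']$. Then $n'+1\in I$ and $g(n'+1)=g(n)$. Put $s=t\cap[1,q_{n-1}]$. If there were $m\in t\cap[p_n,q_{n'}]$, then Lemma \ref{rank}(a) and (U$_n$) would give
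\[
g(n'+1)\le\rho_i(s\cup\{m\})<\rho_i(s)=g(n).
\]
So $z_J$ is supported in an interval disjoint from $t$. As $J$ is shorter than $I$, we get $\nrm{z_J}^t\le\nrm{z_J}\le w(J)$.

Summing over the pieces, $\nrm{z_I}\le\theta_i\sum_J\nrm{z_J}^t\le\theta_i(P_{W_i}w)(I)\le w(I)$.
\end{proof}

\section{Comparison of block sequences}\label{blocks}

The three preceding statements combine to show that the order of the signatures governs domination between block sequences.

\begin{theorem}\label{comparison}
Let $X=T[\fami]$ and $Y$ be mixed Tsirelson spaces with $\sig X\le\sig Y$ and $\sig Y\neq(0,0)$. Let $(\G,\eta)$ be a pair of $Y$ of largest signature, and put $C=\eta^{-1}(\min_i\theta_i)^{-2}$. For any normalized block sequences $(x_n)$ in $X$ and $(y_n)$ in $Y$ there is an infinite set $M$ such that
\[
\Nrm{\sum_{n\in M}a_nx_n}_X\le C\,\Nrm{\sum_{n\in M}a_ny_n}_Y\qquad\text{for all }(a_n)\in c_{00}.
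\]
\end{theorem}

\begin{proof}
\emph{The products.} Write $\sig Y=(\gamma,\tau)$ and $N=n(\G)$, so that $\eta=\tau^N$. If $\iota(\F_i)<\gamma$, let $k_i=0$. Otherwise $\gamma(\F_i)=\gamma$, and we let $k_i=n(\F_i)$. Since $\sig X\le(\gamma,\tau)$, in both cases
\[
\iota(\F_i)<\gamma^{k_i+1}\qquad\text{and}\qquad\theta_i\le\tau^{k_i}.
\]
By \eqref{absorb}, $2(\iota(\F_i)+1)<2\gamma^{k_i+1}=\gamma^{k_i+1}=\sup_{\delta<\gamma}\gamma^{k_i}\delta$. So there is $0<\delta<\gamma$ with $2(\iota(\F_i)+1)\le\gamma^{k_i}\delta$ for all $i$, and we may fix strictly increasing maps
\[
\varphi_i:(\iota(\F_i)+1)\times2\longrightarrow W_i=\delta\times\gamma^{\times k_i}.
\]
Let $\theta=\max_i\theta_i$, and let $l\ge1$ be least with $\theta^l\le\tau$. Then $\theta^l\ge\theta\tau$. By \eqref{absorb}, the product
\[
W=(\gamma\times\delta^{\times l})^{\times N}
\]
has order type $(\delta^l\gamma)^N=\gamma^N$. Let $\psi:W\to\gamma^N$ be the order isomorphism. By Lemma \ref{rank}(c), its values are below $\rho_\G(\emptyset)$.

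\emph{The subsequence.} Start with $j_0=q_0=0$, and suppose that $j_{n-1}$ and $q_{n-1}$ are known. There are finitely many $s\subseteq[1,q_{n-1}]$, so we can choose a finite set $D_n\ni0$ satisfying (D$_n$). Now (L$_n$) and (U$_n$) consist of finitely many requirements. By Lemma \ref{rank}(b), each of them holds for all large $p_n$. Fix $p_n>q_{n-1}$ meeting them all, and then choose $j_n>j_{n-1}$ and $q_n$ such that $x_{j_n}$ and $y_{j_n}$ are supported in $[p_n,q_n]$. Let $M=\{j_1,j_2,\dots\}$.

\emph{The estimate.} Fix scalars $(a_n)$ and put $v(I)=\nrm{\sum_{n\in I}a_ny_{j_n}}_Y$. With $A=P_\delta$ and $B=P_\gamma$, formula \eqref{compose} gives $P_W=(BA^l)^N$ and $P_{W_i}=AB^{k_i}$. So Lemma \ref{lower} says that $(\tau BA^l)^Nv\le v$. Proposition \ref{reduction} provides $w$ with
\[
\theta\eta v\le w\le v\qquad\text{and}\qquad\theta_iP_{W_i}w\le w\quad(1\le i\le r).
\]
Here we used $\theta_i\le\theta$ when $k_i=0$, and $\theta_i\le\tau^{k_i}$ when $k_i\ge1$. Moreover $\theta_iCw(I)\ge v(I)\ge\max_{n\in I}|a_n|$. Thus Lemma \ref{upper} applies to $z_n=a_nx_{j_n}$ and the function $Cw$. It gives $\nrm{\sum_{n\in I}a_nx_{j_n}}_X\le Cw(I)\le Cv(I)$ for every $I$.
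\end{proof}

\subsection{Incomparability}
Two spaces are \emph{totally incomparable} if they have no isomorphic subspaces. Theorem \ref{comparison} reduces this question to the case of one family with two weights.

\begin{lemma}\label{weights}
Let $\G$ be a compact hereditary family of infinite index, let $0<\sigma<\eta<1$, and let $M$ be infinite. Then the norms $\nrm{\cdot}_\sigma$ of $T(\G,\sigma)$ and $\nrm{\cdot}_\eta$ of $T(\G,\eta)$ are not equivalent on the span of $(e_n)_{n\in M}$.
\end{lemma}

\begin{proof}
Consider the usual norming sets of $T(\G,\sigma)$. Thus $K_0=\{0\}\cup\{\pm e_n^*:n\in\N\}$, and $K_{k+1}$ consists of $K_k$ and all functionals $\sigma(f_1+\dots+f_d)$, where $t=\{m_1<\dots<m_d\}\in\G$, $f_j\in K_k$ and $\supp f_j\subseteq[m_j,m_{j+1})$. Each $K_k$ is countable, symmetric and closed under restriction to intervals.

Each $K_k$ is also pointwise compact, by the following standard induction (cf. \cite{AD}). Given a sequence in $K_{k+1}\setminus K_k$, pass to a subsequence along which the associated sets converge to some $t=\{m_1<\dots<m_d\}\in\G$. Eventually these sets begin with $t$, and their other points tend to infinity. Along a further subsequence the first $d$ summands converge to some $f_1,\dots,f_d\in K_k$. The functionals then converge to $\sigma(f_1+\dots+f_d)\in K_{k+1}$.

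The norms $|x|_k=\max_{f\in K_k}|f(x)|$ satisfy $|x|_{k+1}=\max\{|x|_k,\max_{t\in\G}\sigma|x|_k^t\}$. We claim that
\begin{equation}\label{depth}
|x|_k\le\nrm{x}_\sigma\le|x|_k+(\sigma/\eta)^k\nrm{x}_\eta\qquad(x\in c_{00}).
\end{equation}
The first inequality is clear. The second holds for $k=0$ since $\nrm{x}_\sigma\le\nrm{x}_\eta$. It passes from $k$ to $k+1$ by \eqref{norm}, because for $t\in\G$
\[
\sigma\nrm{x}_\sigma^t\le\sigma|x|_k^t+(\sigma/\eta)^{k+1}\eta\nrm{x}_\eta^t\le|x|_{k+1}+(\sigma/\eta)^{k+1}\nrm{x}_\eta .
\]

Suppose that the two norms are equivalent on the span of $(e_n)_{n\in M}$. For large $k$, \eqref{depth} gives $|x|_k\le\nrm{x}_\sigma\le2|x|_k$ on this span, so its closure embeds into $C(K_k)$. By (PS) and (BP), some normalized block sequence $(z_n)$ in $T(\G,\sigma)$ is equivalent to the basis of $c_0$. But $\rho_\G(\emptyset)\ge\omega$. So for every $d$, Lemma \ref{rank}(b) allows us to choose successively
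\[
m_1\le\supp z_{n_1}<m_2\le\dots<m_d\le\supp z_{n_d}
\]
with $\{m_1,\dots,m_j\}\in\partial^{(d-j)}\G$ for all $j\le d$. Then $\nrm{z_{n_1}+\dots+z_{n_d}}_\sigma\ge\sigma d$, a contradiction for large $d$.
\end{proof}

\begin{theorem}\label{incomparable}
If $\sig X\neq\sig Y$, then $X$ and $Y$ are totally incomparable.
\end{theorem}

\begin{proof}
Say $\sig X<\sig Y$, and let $(\G,\eta)$ be a pair of $Y$ of largest signature. Then $\iota(\G)$ is infinite, and there is $0<\sigma<\eta$ with $\sig X\le\sig T(\G,\sigma)$.

Suppose that $U$ embeds a subspace of $X$ into $Y$. This subspace contains unit vectors $z_n$ such that the first $n$ coordinates of both $z_n$ and $Uz_n$ vanish. Two applications of (BP) give equivalent normalized block sequences $(x_n)$ in $X$ and $(y_n)$ in $Y$. Two successive applications of Theorem \ref{comparison} then give an infinite set $M$ such that, with constants independent of the scalars,
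\[
\Nrm{\sum_{n\in M}a_ne_n}_\eta\lesssim\Nrm{\sum_{n\in M}a_ny_n}_Y\lesssim\Nrm{\sum_{n\in M}a_nx_n}_X\lesssim\Nrm{\sum_{n\in M}a_ne_n}_\sigma .
\]
As $\nrm{\cdot}_\sigma\le\nrm{\cdot}_\eta$, this contradicts Lemma \ref{weights}.
\end{proof}

\subsection{Main result}
It remains to read off the classification.

\begin{proof}[Proof of the Theorem]
Choose $i_0$ so that $(\F_{i_0},\theta_{i_0})$ has the largest signature. By the choice of the weight of $Y$, condition (1) says exactly that $\sig Y=\sig X$. If it holds, put $y_n=e_{\min\supp x_n}$ and apply Theorem \ref{comparison}. Then apply it to the resulting subsequences with $X$ and $Y$ exchanged. This proves (3). By (BP), (3) implies (2). By Theorem \ref{incomparable}, (2) implies (1).
\end{proof}

The Schreier family $\mathcal S_{\omega^\alpha}$ has index $\omega^{\omega^\alpha}$ \cite{AA}. So for $X$ as in the Theorem, exactly one of the spaces $T(\mathcal S_{\omega^\alpha},\tau)$ can serve as $Y$ in (2) or (3), namely the one with $(\omega^{\omega^\alpha},\tau)=\sig X$.

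In \cite{LM} the Theorem is merged with the earlier results on finite indices into a single criterion, which we now recover. A \emph{leading pair} of $X$ is a pair of largest signature if $\sig X\ne(0,0)$. Otherwise it is a pair maximizing $\log_{\iota(\F_i)}\theta_i$, read as $-\infty$ when $\iota(\F_i)\le1$. A compact hereditary family is \emph{regular} if it is spreading, that is, stable under moving the points of its members to the right.

As in \cite{LM}, we quote the case in which all indices are finite. For such a space $X$, with leading pair $(\F,\theta)$, put $E_X=c_0$ if $\theta\iota(\F)\le1$, and otherwise put $E_X=\ell_p$ with $1/p=1+\log_{\iota(\F)}\theta$. Then every subspace of $X$ contains a copy of $E_X$ \cite[Corollaries 1 and 2]{BePa}. If $X=T([\N]^{\le k},\theta)$, where $[\N]^{\le k}$ is the family of sets with at most $k$ points, then the basis of $X$ is equivalent to that of $E_X$ \cite{B,AD0}.

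\begin{theorem}[Classification theorem, \cite{LM}]
Let $X$ and $Y$ be mixed Tsirelson spaces with leading pairs $(\F,\theta)$ and $(\G,\eta)$. These conditions are equivalent:

\noindent (a) Either $\iota(\F)$ and $\iota(\G)$ are infinite, $\gamma(\F)=\gamma(\G)$ and $\theta^{n(\G)}=\eta^{n(\F)}$; or both are finite, and $\max\{\theta\iota(\F),\eta\iota(\G)\}\le1$ or $\log_{\iota(\F)}\theta=\log_{\iota(\G)}\eta$.

\noindent (b) Each subspace of $X$ has a further subspace which embeds into $Y$.

\noindent (c) Whenever $\mathcal B$ is regular and $\gamma(\mathcal B)=\gamma(\G)$, each normalized block sequence in $X$ has a further block sequence (a subsequence, if $\iota(\G)$ is infinite) equivalent to a subsequence of the basis of $Z_{\mathcal B}=T(\mathcal B,\eta^{n(\mathcal B)/n(\G)})$.
\end{theorem}

\begin{proof}
Families $\mathcal B$ as in (c) exist, namely some $\mathcal S_{\omega^\alpha}$ or $[\N]^{\le k}$, and all of them satisfy $\sig Z_{\mathcal B}=\sig Y$. Suppose first that $\iota(\F)$ or $\iota(\G)$ is infinite. Then (a) means that $\sig X=\sig Y$. If this holds, (b) and (c) follow from (BP) and Theorem \ref{comparison}, applied in both directions with $y_n=e_n$. If it fails, so do (b) and (c), by Theorem \ref{incomparable}.

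Suppose now that both indices are finite. Then (a) means that $E_X=E_Y$. This is equivalent to (b), since $c_0$ and the spaces $\ell_p$ are pairwise totally incomparable. A regular family of finite index $k$ is contained in $[\N]^{\le k}$ and agrees with it on a tail of $\N$. So a tail of the basis of $Z_{\mathcal B}$ is equivalent to the basis of $E_Y$. By (BP), (c) then says that every block subspace of $X$ contains $E_Y$, which again means that $E_X=E_Y$.
\end{proof}

\begin{remark}
Theorems \ref{comparison} and \ref{incomparable} give a little more than the Theorem. The signature is an isomorphic invariant, and block sequences can be compared even when the signatures differ. The constant in Theorem \ref{comparison} does not depend on the families or on their number.
\end{remark}

\end{document}
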